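\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
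\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}

\title[Scrollar invariants, border strips and secant varieties]{Scrollar invariants, border strips and syzygies of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A degree $d$ cover $C\to\PP^1$ has a multi-set of scrollar invariants for each partition of $d$. Castryck, Vermeulen and Zhao proved that the partitions $(d-i-1,2,1^{i-1})$ describe the syzygy bundles of the relative canonical embedding of $C$. We extend their theorem to all partitions, for arbitrary ramification. For a partition $\kappa$ of $r$ with fewer than $d-r$ rows and columns, we construct a module on the variety of $r$-secant planes to the fibers, and we show that its $i$th syzygy bundle is governed by the partitions obtained from $\kappa$ by adding a border strip of height $i$. In particular, this interprets the ``exotic'' invariants of sextic covers. We also show that the minimal resolution of every reduced $S_d$-stable subscheme of $\PP^{d-2}$ can be twisted by every simply branched cover, and we determine the subschemes for which the condition on the branching can be dropped.
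\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This article studies the vector bundles on $\PP^1$ that are attached to a cover $\varphi:C\to\PP^1$ of degree $d\geq3$, where $C$ is a smooth projective connected curve. The ground field $k$ satisfies $\charac k=0$ or $\charac k>d$. Splitting types do not change under field extension, so we take $k$ to be algebraically closed. Put $\cA=\varphi_*\OO_C$ and $\EE=(\cA/\OO_{\PP^1})^\vee$. The splitting type of $\EE$ consists of the classical ``scrollar invariants'' of $\varphi$.

Let $\GG$ be the $S_d$-closure of $\cA$ in the sense of Bhargava--Satriano~\cite{BS}. If $\varphi$ is simply branched, i.e., if all ramified fibers have type $(2,1^{d-2})$, then $\Spec\GG$ is the Galois closure of $\varphi$. For a representation $X$ of $S_d$, and for the Specht module $V_\lambda$ of a partition $\lambda\vdash d$, we write
\[ \EE(X)=\Hom_{S_d}(X,\GG)^\vee,\qquad \EE_\lambda=\EE(V_\lambda). \]
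The splitting type of $\EE_\lambda$ is the multi-set of ``scrollar invariants of $\lambda$ with respect to $\varphi$''. This notion is due to Castryck--Vermeulen--Zhao~\cite{CVZ} for simply branched covers, and to Vermeulen~\cite{Ver} in general.

\subsection{} The main theorem of~\cite{CVZ} says that if $\varphi$ is simply branched and $1\le i\le d-3$, then $\EE_{(d-i-1,2,1^{i-1})}$ is isomorphic to the $i$th syzygy bundle in the resolution of the relative canonical embedding $C\subseteq\PP(\EE)$ found by Schreyer~\cite{Sch} and Casnati--Ekedahl~\cite{CE}. Vermeulen~\cite[Thm.\,1]{Ver} removed the condition on the branching. Together with the hooks, for which $\EE_{(d-i,1^i)}\cong\bigwedge^i\EE$, this accounts for $2d-3$ partitions of $d$. No interpretation of the other partitions is given in~\cite{CVZ}, and the first missing case, that of $(2^3)$ and $(3^2)$, is posed as a problem in~\cite[\S6.5]{CVZ}.

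\subsection{Contributions.} \label{ssec:defs} We prove that \emph{every} $\EE_\lambda$ is a syzygy bundle of an object built from the embedding $C\subseteq\PP(\EE)$, without reference to a Galois closure.

It is convenient to work with affine cones. Let $\RR=\Sym\EE$ and let $\bE=\Spec\RR$ be the total space of $\cA/\OO_{\PP^1}$. We identify sheaves on schemes affine over $\PP^1$ with their direct images. A ``relative minimal resolution'' of a graded $\RR$-module $\MM$ is an exact sequence
\[ \cdots\to\FF_1\to\FF_0\to\MM\to0,\qquad \FF_i=\bigoplus_m\NN_{i,m}\otimes\RR(-m), \]
with the $\NN_{i,m}$ vector bundles on $\PP^1$, which restricts to a minimal graded free resolution above every point of $\PP^1$. If it exists, then the ``$i$th syzygy bundle'' $\bigoplus_m\NN_{i,m}=\Tor_i^{\RR}(\MM,\OO_{\PP^1})$ depends on $\MM$ only. The Casnati--Ekedahl resolution is the case where $\MM$ is the structure sheaf of the cone over $C$.

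Let $\hh=k^d/k(1,\ldots,1)$ and let $\eps_1,\ldots,\eps_d\in\hh$ be the classes of the unit vectors. If $t\in\PP^1$ is not a branch point, then an ordering of $\varphi^{-1}(t)$ identifies $\bE_t$ with $\hh$, and the relative canonical embedding sends the $j$th point to the line $k\eps_j$; see~\cite[\S5.3]{CVZ}. For $0\le r<d$ define the ``join''
\[ Y_r\subseteq\bE\times_{\PP^1}\cdots\times_{\PP^1}\bE \]
as the reduced closure of the set of tuples $(\eta_1,\ldots,\eta_r)$ representing $r$ distinct points in an unramified fiber of $\varphi$. The addition map $Y_r\to\bE$ makes $\OO_{Y_r}$ into a graded $\RR$-module. The reduced closure $\Sigma_r$ of its image is the cone over the ``$r$th relative secant variety''. Thus $\Sigma_1$ is the cone over $C$.

Call a multilinear form on $\hh$ ``hollow'' if it vanishes whenever two of its arguments are equal to the same $\eps_j$. A local section of $\EE^{\otimes s}$ is hollow if it is so in every unramified fiber. Let $\mathcal B_r\subseteq\OO_{Y_r}$ be the $\RR$-submodule generated by the functions $T(\eta_{a_1},\ldots,\eta_{a_s})$, with $0\le s\le r$, with $T$ hollow and with $a_1,\ldots,a_s$ distinct. The group $S_r$ acts on it by permuting the $\eta_a$, and for $\kappa\vdash r$ we put
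\[ \MM_\kappa=\Hom_{S_r}(V_\kappa,\mathcal B_r). \]
This is a graded $\RR$-module supported on $\Sigma_r$.

\subsection{} A skew diagram $\lambda/\kappa$ is a ``border strip'' if it is edgewise connected and contains no $2\times2$ square. Its ``height'' is one less than its number of rows. The ``content'' of a box is its column index minus its row index. For a border strip $\lambda/\kappa$ with $\kappa\vdash r$ we write
\[ m(\lambda)=r-(\text{smallest content of a box of }\lambda/\kappa). \]
Our main result, proved in Section~\ref{sec:main}, is:

\begin{theorem}\label{thm:main}
Consider a degree $d\ge3$ cover $\varphi:C\to\PP^1$ with arbitrary ramification, where $\charac k=0$ or $\charac k>d$. Let $\kappa\vdash r$ have fewer than $d-r$ rows and fewer than $d-r$ columns. Then $\MM_\kappa$ has a relative minimal resolution, with
\[ \FF_i=\bigoplus_\lambda\EE_\lambda\otimes\RR(-m(\lambda)), \]
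where $\lambda$ runs over the partitions of $d$ for which $\lambda/\kappa$ is a border strip of height $i$.
\end{theorem}

\noindent The empty partition $\kappa$ gives the statement about hooks, and $\kappa=(1)$ gives the theorems of~\cite{CVZ,Ver}. Letting $\kappa$ vary, we reach all partitions:

\begin{corollary}\label{cor:all}
Let $\varphi$ be as in Theorem~\ref{thm:main} and let $\lambda\vdash d$ be any partition, say with $i+1$ rows. Let $\kappa$ be obtained from $\lambda$ by deleting the first row and the first column. Then the scrollar invariants of $\lambda$ with respect to $\varphi$ form the splitting type of the $i$th syzygy bundle of $\MM_\kappa$.
\end{corollary}

\noindent If $\kappa$ is a single row, we obtain the resolution of the secant variety itself:

\begin{corollary}\label{cor:secant}
Let $\varphi$ be as in Theorem~\ref{thm:main} and let $1\le r<d/2$. Then $\OO_{\Sigma_r}$ has a relative minimal resolution of length $d-r-1$, with $\FF_0=\RR$ and
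\[ \FF_i=\begin{cases}
\EE_{(d-r-i,\,r+1,\,1^{i-1})}\otimes\RR(-r-i)&\text{if }1\le i<d-2r,\\
\EE_{(r,\,d-r-i,\,1^{i})}\otimes\RR(-r-i-1)&\text{if }d-2r\le i<d-r.
\end{cases} \]
\end{corollary}

\noindent For example, $\EE_{(3^2)}$ is the bundle of relative cubics containing the chords of the fibers of a sextic cover. This answers the problem mentioned above; see~\ref{ssec:exotic}.

\subsection{Twisting other configurations.} One can also replace the $d$ points by any symmetric configuration. Let $R=k[\hh]$. By a ``symmetric cone'' we mean a non-empty reduced closed cone $Z\subseteq\hh$ that is stable under $S_d$. It determines a subset of each unramified fiber of $\bE$, and we let $Z_\varphi\subseteq\bE$ be the reduced closure of the union of these subsets. For instance, $\Sigma_r=(Z_r)_\varphi$, where
\[ Z_r=\bigcup_{|J|=r}Z_J,\qquad Z_J=\operatorname{span}\{\eps_j\mid j\in J\}. \]
We say that $Z$ is ``adapted'' to $\varphi$ if $\OO_{Z_\varphi}$ has a relative minimal resolution with
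\[ \NN_{i,m}\cong\EE\big(\Tor_i^R(k[Z],k)_m\big)\qquad\text{for all }i,m. \]
In this language, the results of~\cite{CVZ,Ver} say that $Z_1$ is adapted. In Section~\ref{sec:cones} we prove:

\begin{theorem}\label{thm:cones}
Let $d\ge3$ and assume that $\charac k=0$ or $\charac k>d$.
\begin{enumerate}
\item[(a)] All symmetric cones are adapted to a given degree $d$ cover $\varphi$ if and only if $\varphi$ is simply branched.
\item[(b)] A given symmetric cone is adapted to all degree $d$ covers if and only if it equals $Z_r$ with $2r<d$ or $r\ge d-2$.
\end{enumerate}
\end{theorem}

\subsection{Method and earlier work.} We first resolve the fiber of $\MM_\kappa$ at an unramified point. We do this by pushing forward a Koszul complex from $\PP^{d-1}$, in the manner of Kempf, Lascoux and Weyman~\cite{Wey}, and extracting one weight space. The coefficients of the Koszul complex are the finite length modules whose pure resolutions were studied by Eisenbud--Fl\o ystad--Weyman~\cite{EFW}. We then twist the resolution by the cover. Where~\cite{CVZ,Ver} compare degrees with an already known relative resolution, we prove exactness on the ramified fibers directly, by bounding the support of the homology.

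Several cases of the untwisted resolution are known. For $Z_1$, the Specht modules were identified by Wilson~\cite{Wil}. In characteristic zero, $k[Z_r]$ was resolved for $2r<d$ by Berkesch Zamaere--Griffeth--Sam~\cite{BGS}, see also Shibata--Yanagawa~\cite{SY}, and for all $r$ by Bowman--Norton--Simental~\cite{BNS}. The list in Theorem~\ref{thm:cones}(b) is that of the $Z_r$ which are Cohen--Macaulay in characteristic zero~\cite[Prop.\,3.11]{EGL}; see~\cite{MW} for positive characteristic. The idea of grouping partitions by border strips is borrowed from the blocks of defect one for rational Cherednik algebras, where resolutions of the same shape occur in characteristic zero; see Rouquier~\cite{Rou} and~\cite[\S5]{BGS}. These works do not deal with covers, and our proofs do not use them.

\section{Auxiliary facts on Schur functors}

\subsection{} Until the end of Section~\ref{sec:res} we fix $\kappa\vdash r$ as in Theorem~\ref{thm:main}. We let $\ell$ be its number of rows and put $e=d-r$, so that $\kappa_1<e$ and $\ell<e$. We write $\Sch_\alpha$ for the Schur functor of a partition $\alpha$, with $\Sch_{(n)}=\Sym^n$.

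For a vector space $W$, view $k\oplus W$ as a graded algebra with $W$ in degree $1$ and $W^2=0$. Let $w\in W$ act on $(k\oplus W)^{\otimes r}$ as multiplication by the sum of its $r$ copies. Then
\[ N(W)=\Hom_{S_r}\big(V_\kappa,(k\oplus W)^{\otimes r}\big)=\Sch_\kappa(k\oplus W) \]
is a graded $\Sym W$-module, with graded pieces
\begin{equation}\label{eq:pieces}
N_s(W)=\big(V_\kappa^{S_{r-s}}\otimes W^{\otimes s}\big)^{S_s}\qquad(0\le s\le r).
\end{equation}
By Pieri's rule $N_s(W)=0$ for $s<r-\kappa_1$. For $j\ge0$ put
\[ \alpha(j)=(\kappa_1+1,\ldots,\kappa_j+1,\kappa_{j+2},\kappa_{j+3},\ldots),\qquad m_j=|\alpha(j)|=r+j-\kappa_{j+1}. \]
Note that $m_0<m_1<m_2<\cdots$. In characteristic zero, the next two lemmas are instances of the theorems of Kostant and Bott. We check that $\charac k>d$ suffices.

\begin{lemma}\label{lem:kostant}
Let $\dim W=d-1$. For $0\le j\le d-1$, the $j$th homology $H_j$ of the Koszul complex $\bigwedge^\bullet W\otimes N(W)$ is the $\GL(W)$-module $\Sch_{\alpha(j)}W$, placed in degree $m_j$.
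\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r>0$. Allow $W$ to have any dimension $n\ge\ell$. It is the nilradical of a maximal parabolic subalgebra of $\mathfrak{gl}(k\oplus W)$, and $H_j$ is its Lie algebra homology with values in $\Sch_\kappa(k\oplus W)$. The formula $H_j\cong\Sch_{\alpha(j)}W$ is Kostant's theorem~\cite{Kos} in characteristic zero. By Polo--Tilouine~\cite{PT} it holds in characteristic $p$ if the weight $\kappa$ is $p$-small, which here means $\kappa_1+n\le p$.

Let $\charac k=p>d$. Since $\kappa_1+\ell\le r+1$ and $\ell\le e-1$, we have $\kappa_1+2\ell\le d$, so the formula holds for $n=2\ell$. For $j\le\ell$, the homology $H_j$ is a polynomial functor of $W$ of degree at most $r+\ell<p$, hence a direct sum of Schur functors. By Pieri's rule their partitions have at most $2\ell$ rows, so they are detected at $n=2\ell$. This proves the formula for $j\le\ell$ and all $n$.

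In particular $H_\ell$ is concentrated in degree $r+\ell$. As $H_j=\Tor_j^{\Sym W}(N(W),k)$, and as the lowest degree increases at each step of a minimal resolution, $H_j$ vanishes in degrees below $r+j$ for all $j\ge\ell$. It vanishes in degrees above $r+j$ because $N(W)$ lives in degrees at most $r$. So for $j\ge\ell$ we have a finite exact sequence
\[ \cdots\to\textstyle\bigwedge^{j+1}W\otimes N_{r-1}(W)\to\bigwedge^jW\otimes N_r(W)\to H_j\to0. \]
Having a good filtration is preserved by tensor products and by cokernels of injections~\cite[II.4.21, II.4.17]{Jan}. Hence $H_j$ has a good filtration. The sequence also shows that its character is the same as in characteristic zero. Therefore $H_j\cong\Sch_{\alpha(j)}W$.
\end{proof}

\subsection{} Let $U$ be a vector space with basis $u_1,\ldots,u_d$, and let $\Omega$ be the cotangent bundle of $\PP^{d-1}=\Proj\Sym U$.

\begin{lemma}\label{lem:bott}
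Let $0\le j\le d-1$. The bundle $(\Sch_{\alpha(j)}\Omega)(d)$ has no cohomology, unless there is a $\lambda\vdash d$ such that $\lambda/\kappa$ is a border strip with lowest row $j+1$. In that case $\lambda$ is unique and $m(\lambda)=m_j$, and the only non-zero cohomology group is $H^{j-i}\cong\Sch_\lambda U$, where $i$ is the height of $\lambda/\kappa$.
\end{lemma}

\begin{proof}
Encode the line bundle of weight $\mu$ on the complete flag variety of $U$ by the sequence $(\mu_1-1,\ldots,\mu_d-d)$. We use the following facts from~\cite[II.4.5, II.5.4]{Jan}. If the sequence is strictly decreasing, then the only cohomology is $H^0=\Sch_\mu U$. If two adjacent entries are equal, then there is no cohomology. If an entry is smaller than its right neighbor, by at most $p$ when $\charac k=p>0$, then swapping the two lowers all cohomological degrees by one.

By the first fact, applied fiberwise, our bundle is the derived direct image of the line bundle of weight $(d-m_j,\alpha(j))$. With $b_a=\kappa_a-a$, its sequence is
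\[ (b_{j+1}+e,\ b_1,\ldots,b_j,\ b_{j+2},\ldots,b_d). \]
Move the first entry to the right, past all larger entries. This is allowed, because the differences involved are at most $b_1-b_d-e=\kappa_1+r-1<d$. If it meets an equal entry, there is no cohomology. Otherwise we reach a strictly decreasing sequence after $q\le j$ swaps. It encodes a partition $\lambda$, and the cohomology is $H^q=\Sch_\lambda U$. Replacing $b_{j+1}$ by an unoccupied value $b_{j+1}+e$ and sorting is the standard description of adding a border strip with $e$ boxes in rows $q+1,\ldots,j+1$; see~\cite[I.3, Ex.\,11]{Mac}. This strip has height $j-q$ and smallest content $\kappa_{j+1}-j$, as wanted.
\end{proof}

\section{A minimal free resolution from border strips}\label{sec:res}

\subsection{} Let $v_1,\ldots,v_d$ be the coordinates on $k^d$. Then $R=\Sym V$, where $V=\hh^*$ is spanned by the $v_j-v_i$. In this section, a ``module'' is a finitely generated graded $R$-module with a compatible $S_d$-action. Since $d!$ is invertible, modules that are free over $R$ are projective. Every bounded complex $F$ of free modules is the sum of a contractible complex and a minimal one, with terms $H_i(F\otimes_Rk)\otimes R$.

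We call a complex ``acyclic'' if it has homology in degree $0$ only. We will use the acyclicity lemma of Peskine--Szpiro~\cite{PS} in the following form: a complex $0\to F_c\to\cdots\to F_0\to0$ of finite free modules over a polynomial ring is acyclic if its homology is supported in codimension at least $c$.

For a representation $X$ of $S_s$, with $s<d$, consider the module
\[ Q(X)=\Ind_{S_s\times S_{d-s}}^{S_d}\big(X\otimes k[Z_{\{1,\ldots,s\}}]\big)\cong\bigoplus_{|J|=s}X\otimes k[Z_J], \]
where $S_{d-s}$ acts trivially. Let $\DD_r$ be the triangulated subcategory of the bounded derived category of modules that is generated by all degree shifts of the $Q(X)$ with $s\le r$. Its objects have homology supported on $Z_r$, which has codimension $e-1$ in $\hh$.

\subsection{} We repeat the definition of $\MM_\kappa$ for a single unramified fiber. Let $B$ be the space of functions on $\hh^r$ spanned by the hollow forms in subsets of the variables $\eta_1,\ldots,\eta_r$. For each injection $\sigma:\{1,\ldots,r\}\to\{1,\ldots,d\}$ consider the linear space
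\[ Y_\sigma=\{(w_1\eps_{\sigma(1)},\ldots,w_r\eps_{\sigma(r)})\mid w_1,\ldots,w_r\in k\}\subseteq\hh^r, \]
and let $P=\prod_\sigma k[Y_\sigma]$. This is an $R$-algebra through the addition map, which identifies $Y_\sigma$ with $Z_J$, where $J$ is the image of $\sigma$. Writing $B_\kappa$ and $P_\kappa$ for the result of applying $\Hom_{S_r}(V_\kappa,-)$, we let $M_\kappa$ be the image of $B_\kappa\otimes R\to P_\kappa$. This section is devoted to:

\begin{proposition}\label{prop:res}
The module $M_\kappa$ belongs to $\DD_r$. The $i$th term of its minimal free resolution is $\bigoplus_\lambda V_\lambda\otimes R(-m(\lambda))$, where $\lambda$ runs over the partitions of $d$ for which $\lambda/\kappa$ is a border strip of height $i$.
\end{proposition}

\subsection{Construction.} \label{ssec:construction} The group of monomial matrices $(k^\times)^d\rtimes S_d$ acts on $U$ and on $\PP^{d-1}$, and it acts on $R$ through $S_d$. For a representation of this group, a superscript $\flat$ denotes the subspace on which the torus acts as it does on $u_1\cdots u_d$. This is an exact functor to representations of $S_d$, and $(\Sch_\lambda U)^\flat=V_\lambda$ for $\lambda\vdash d$ by Schur--Weyl duality.

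Contraction with the vector field $\sum_jv_ju_j\,\partial/\partial u_j$ is an equivariant map
\[ \iota:\Omega\to\OO\otimes V,\qquad \iota\big(\mathrm{dlog}(u_j/u_i)\big)=v_j-v_i. \]
Let a local section $\omega$ of $\Omega$ act on $N(\Omega)(d)\otimes R$ by its action on $N(\Omega)$ minus multiplication by $\iota(\omega)$. These operators commute, so they define a Koszul complex $K$ with
\[ K_j=\Omega^j\otimes N(\Omega)(d)\otimes R. \]
It is graded, with $\Omega$ and $V$ in degree $1$. Let $F$ be the $\flat$-part of the total alternating \v Cech complex of $K$ for the charts $O_i=\{u_i\neq0\}$, indexed homologically. The weight spaces of an equivariant vector bundle over intersections of these charts have finite dimension. So $F$ is a bounded complex of free modules.

Tensoring with $k$ over $R$ kills $\iota$. By Lemma~\ref{lem:kostant}, the degree $m$ part of $K\otimes_Rk$ is exact unless $m=m_j$ for some $j$, in which case its only homology sheaf is $(\Sch_{\alpha(j)}\Omega)(d)$, in position $j$. Lemma~\ref{lem:bott} now gives
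\begin{equation}\label{eq:tor}
H_i(F\otimes_Rk)\cong\bigoplus_{\substack{\lambda/\kappa\text{ border strip}\\ \text{of height }i}}V_\lambda(-m(\lambda)).
\end{equation}
Thus the minimal part of $F$ has the terms listed in Proposition~\ref{prop:res}. In particular it lives in positions $0,\ldots,e-1$.

\subsection{Exactness.}

\begin{lemma}\label{lem:exact}
The complex $F$ belongs to $\DD_r$ and is acyclic. The associated primes of $L=H_0(F)$ are the generic points of the $Z_J$ with $|J|=r$, and $L$ has length $\dim V_\kappa$ at each of them.
\end{lemma}

\begin{proof}
For an equivariant vector bundle $\mathcal V$ on $\PP^{d-1}$, let $F(\mathcal V)$ be the $\flat$-part of the \v Cech complex of $\Omega^\bullet\otimes\mathcal V(d)\otimes R$, with Koszul differential $-\iota$. This is exact in $\mathcal V$. Filtering $N(\Omega)$ by degree gives a filtration of $F$ whose quotients are, up to degree shifts, the $F(N_s(\Omega))$ with $s\le r$.

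The Euler sequence resolves $\Omega$ by the complex $U\otimes\OO(-1)\to\OO$. Taking the $s$th tensor power and using~\eqref{eq:pieces}, we obtain a finite right resolution of $N_s(\Omega)$ by bundles
\[ \mathcal V_X=(X\otimes U^{\otimes n})^{S_n}\otimes\OO(-n),\qquad n=s,s-1,\ldots,0, \]
with $X$ a representation of $S_n$. The value $n=r$ occurs only for the first term of the resolution of $N_r(\Omega)$, and there $X=V_\kappa$.

We claim that $F(\mathcal V_X)$ is quasi-isomorphic to $Q(X)$. Since $d-n>0$, the bundles $\Omega^j(d-n)$ have no higher cohomology, so we may take global sections. All torus weights of $H^0(\Omega^j(d-n))$ and of $U^{\otimes n}$ are monomials in the $u_i$. The $\flat$-part is therefore a direct sum over the subsets $J$ of size $n$, where the first factor of $\mathcal V_X$ contributes its weight space for $\prod_{i\in J}u_i$, a copy of $X$. The complementary weight space of $H^0(\Omega^j(d-n))$ is
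\[ \prod_{i\notin J}u_i\cdot\textstyle\bigwedge^j\operatorname{span}\{\mathrm{dlog}(u_i/u_{i'})\mid i,i'\notin J\}. \]
With the differential $\iota$, these spaces form the Koszul complex on a basis of the linear forms $v_i-v_{i'}$ with $i,i'\notin J$, which resolves $k[Z_J]$. This proves the claim.

So $F$ is built, by taking cones, from one copy of $Q(V_\kappa)$ in position $0$ and from shifts of modules $Q(X)$ with $n<r$. This shows that $F\in\DD_r$, and it gives the lengths. The minimal part of $F$ has length at most $e-1=\codim Z_r$, so it is acyclic by the acyclicity lemma. Then $\pd L\le e-1$, so the associated primes of $L$ have codimension at most $e-1$. They lie in $Z_r$, and the lemma follows.
\end{proof}

\subsection{Identifying the cokernel.}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
In view of~\eqref{eq:tor} and Lemma~\ref{lem:exact}, it remains to show that $L\cong M_\kappa$. We will factor the map defining $M_\kappa$ as
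\begin{equation}\label{eq:factor}
B_\kappa\otimes R\longrightarrow L\longrightarrow P_\kappa,
\end{equation}
with the first arrow an equivariant surjection and the second arrow injective. Define $\widetilde K$ and $\widetilde F$ as in~\ref{ssec:construction}, with $(\OO\oplus\Omega)^{\otimes r}$ in place of $N(\Omega)$. Applying $\Hom_{S_r}(V_\kappa,-)$ to them returns $K$ and $F$.

On the open torus of $\PP^{d-1}$, identify $\mathrm{dlog}(u_j/u_i)$ with $v_j-v_i$ and trivialize $\OO(d)$ by $u_1\cdots u_d$. The $\flat$-sections of $(\OO\oplus\Omega)^{\otimes r}(d)$ over the torus then form the space $(k\oplus V)^{\otimes r}$ of functions on $\hh^r$ that have degree at most $1$ in each $\eta_a$. Fix $i$ and write $y_j=v_j-v_i$ for $j\ne i$; this is the basis dual to $(\eps_j)_{j\neq i}$. Comparing weights in the coordinates $u_j/u_i$, we see that the sections extending to $O_i$ are spanned by the products
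\[ g=\prod_{a\in I}y_{j_a}(\eta_a),\qquad I\subseteq\{1,\ldots,r\},\quad\text{the $j_a$ distinct}. \]
In other words, they are the sums of multilinear forms that vanish whenever two arguments equal the same $\eps_j$ with $j\ne i$. Intersecting over all $i$, we find that the global $\flat$-sections are exactly $B$. This gives a map $B\otimes R\to H_0(\widetilde F)$, hence the first arrow of~\eqref{eq:factor}.

Since $\kappa_1<e$, the only border strip of height $0$ lies in the first row. So $L$ is generated in degree $r-\kappa_1$, by~\eqref{eq:tor}. In this degree $K$ is reduced to the single sheaf $N_{r-\kappa_1}(\Omega)(d)$ in position $0$. Thus $L_{r-\kappa_1}$ consists of global sections, and the first arrow is surjective.

For the second arrow, fix $J$ of size $r$, choose $i\notin J$, and let $P_J$ be the product of the $k[Y_\sigma]$ for which $\sigma$ has image $J$. Restriction of functions defines an $R$-linear and $S_r$-equivariant map $\Gamma(O_i,\widetilde K_0)^\flat\to P_J$. We check that it kills boundaries. The $R$-module $\Gamma(O_i,\widetilde K_1)^\flat$ is generated by the $y_j\otimes g$, with $g$ as above and $j$ different from all $j_a$. The boundary of such an element is sent to
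\[ g\cdot\Big(\sum_{a\notin I}y_j(\eta_a)-y_j(\eta_1+\cdots+\eta_r)\Big)=-g\cdot\sum_{a\in I}y_j(\eta_a). \]
This vanishes on $Y_\sigma$, because there $\eta_a$ is a multiple of $\eps_{\sigma(a)}$ with $\sigma(a)\neq i$, so that $y_j(\eta_a)y_{j_a}(\eta_a)=0$. Composing with the projection of complexes $\widetilde F\to\Gamma(O_i,\widetilde K)^\flat$ we get a map $H_0(\widetilde F)\to P_J$. Taking all $J$ together, we obtain the factorization~\eqref{eq:factor}.

By Lemma~\ref{lem:exact}, injectivity of $L\to P_\kappa$ can be tested at the generic point of each $Z_J$. Both sides have length $\dim V_\kappa$ there, so it suffices to show that $B_\kappa\otimes R\to P_\kappa$ is surjective at that point. By symmetry let $J=\{1,\ldots,r\}$, so that the localization of $P$ is identified with the vector space $k(Z_J)[S_r]$. Fill the diagram of $\kappa$ with $1,\ldots,r$. As $\kappa_1<e$, we can choose distinct indices $i_c>r$, one for each column $c$. The multilinear form
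\[ T=\prod_{\text{columns }c}\det\big((v_b-v_{i_c})(\eta_a)\big)_{a,b\in c} \]
is hollow. Indeed, if $\eta_a=\eta_{a'}=\eps_j$, then some matrix has two equal rows or a zero row, since the sets $c\cup\{i_c\}$ are disjoint. For $\sigma\in S_r$, the restriction of $T$ to $Y_\sigma$ is $\sgn(\sigma)w_1\cdots w_r$ if $\sigma$ preserves the columns, and zero otherwise. So $T$ maps to a non-zero scalar multiple of the column antisymmetrizer in $k(Z_J)[S_r]$. Now $B$ is stable under permuting the $\eta_a$ and under permuting $v_1,\ldots,v_r$. Hence the span of its image contains the two-sided ideal generated by this antisymmetrizer, and that ideal contains the $V_\kappa$-isotypic component.
\end{proof}

\section{Twisting a resolution by a cover}

\subsection{The $S_d$-closure.} \label{ssec:closure} Every fiber of $\cA$ is a product of algebras $k[x]/(x^n)$, so $\cA$ is locally generated by one element. The $S_d$-closure commutes with base change, and for $A=\Lambda[x]/(f)$, with $\Lambda$ a $k$-algebra and $f$ monic of degree $d$, it is the splitting algebra
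\[ G=\Lambda\otimes_{k[x_1,\ldots,x_d]^{S_d}}k[x_1,\ldots,x_d], \]
over which $f=\prod_j(x-x_j)$; see~\cite{BS}. For $a\in A$ we write $a^{(j)}=a(x_j)$ and $\vec a=\sum_j\eps_j\otimes a^{(j)}\in\hh\otimes G$. These do not depend on the generator $x$.

Taking invariants commutes with base change, so the following facts reduce to the familiar case $G=k[x_1,\ldots,x_d]$. The $\Lambda$-module $(X\otimes G)^{S_d}$ is projective of rank $\dim X$. If $S_{d-s}$ permutes the last $d-s$ indices, then
\begin{equation}\label{eq:partial}
\Lambda_s:=G^{S_{d-s}}\ \text{ is spanned by the products }a_1^{(1)}\cdots a_s^{(s)},\quad a_1,\ldots,a_s\in A,
\end{equation}
and $G$ is the splitting algebra of $f/\prod_{j\le s}(x-x_j)$ over $\Lambda_s$. We also need a form of Solomon's theorem on invariant differential forms~\cite{Sol}:

\begin{lemma}\label{lem:solomon}
In any degree $d\geq 1$, the map $a\mapsto\vec a$ induces an isomorphism of algebras $\bigwedge^\bullet_\Lambda(A/\Lambda)\to(\bigwedge^\bullet\hh\otimes G)^{S_d}$.
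\end{lemma}

\begin{proof}
An invariant element of $\bigwedge^sk^d\otimes G$ is determined by its coefficient at the wedge product of the first $s$ unit vectors, which is an $S_s$-alternating element of $\Lambda_s$. By~\eqref{eq:partial} this coefficient is a sum of determinants $\det(a_i^{(j)})_{i,j\le s}$. So $\bigwedge^sA$ surjects onto $(\bigwedge^sk^d\otimes G)^{S_d}$, and our map is surjective too. Both sides are projective of the same rank.
\end{proof}

\subsection{The twisting functor.} \label{ssec:functor} The linear map $a\mapsto\vec a$ defines an equivariant homomorphism of graded rings $R\to\RR\otimes\GG$. For a module $M$ we form the coinvariants
\[ \Phi(M)=\big(M\otimes_R(\RR\otimes\GG^\vee)\big)_{S_d}. \]
This is a right exact functor to graded $\RR$-modules, and
\[ \Phi(X\otimes R(-m))=\EE(X)\otimes\RR(-m). \]
Away from the branch points, $\Spec\GG$ is the $S_d$-torsor of orderings of the fibers. After pulling back to this torsor, $\bE$ becomes the trivial bundle with fiber $\hh$, and $\Phi(M)$ becomes $M\otimes\OO$, functorially in $M$.

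The definition makes sense for any algebra $A=\Lambda[x]/(f)$ as in~\ref{ssec:closure}, and it commutes with base change. We write $\Phi_A$ for the resulting functor. Let $\Lambda=k$ and let $F$ be a complex of free modules. Then $\Phi_A(F)$ is a complex of vector bundles on the affine space $A/k$. Its fiber at a point $z$ is dual to $\Hom_R(F,G)^{S_d}$, where $R$ acts on $G$ by evaluation at $\vec z$.

\begin{lemma}\label{lem:support}
Let $A=k[x]/(f)$ with $f$ monic of degree $d$, and let $F\in\DD_r$ be a bounded complex of free modules. Then the homology of $\Phi_A(F)$ is supported on a finite union of $r$-dimensional subspaces of $A/k$.
\end{lemma}

\begin{proof}
There are finitely many monic divisors of $f$ of degree $d-r$. For each of them, the $z\in A/k$ that are constant modulo this divisor form a subspace of dimension $r$. Let $z$ lie outside these subspaces. It is enough to show that the fiber of $\Phi_A(F)$ at $z$ is exact.

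Quasi-isomorphic bounded complexes of free modules are homotopy equivalent, and $\Phi_A$ preserves cones. So we may assume that $F$ resolves $Q(X)$, for a representation $X$ of $S_s$ with $s\le r$. Passing to direct summands, we may take $X$ to be the regular representation. Then $F$ can be taken to be induced from the $S_{d-s}$-equivariant Koszul resolution of $k[Z_{\{1,\ldots,s\}}]$. With $\hh'=k^{d-s}/k(1,\ldots,1)$, the dual of the fiber at $z$ is
\[ \textstyle(\bigwedge^\bullet\hh'\otimes G)^{S_{d-s}}, \]
and its differential is the wedge product with $(z^{(s+1)},\ldots,z^{(d)})$. Apply Lemma~\ref{lem:solomon} to the $\Lambda_s$-algebra $A'=\Lambda_s[x]/(f')$, where $f'=f/\prod_{j\le s}(x-x_j)$. It identifies our complex with $\bigwedge^\bullet(A'/\Lambda_s)$, the differential being the wedge product with $z$. At each maximal ideal of $\Lambda_s$, the polynomial $f'$ becomes a divisor of $f$ of degree $d-s\geq d-r$, so $z$ has non-zero image in the fiber of $A'/\Lambda_s$. Hence the complex is exact.
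\end{proof}

\subsection{} The passage from the fibers to $\PP^1$ is formal:

\begin{lemma}\label{lem:criterion}
Let $F$ be the minimal free resolution of a module $M$.
\begin{enumerate}
\item[(a)] If $\Phi_A(F)$ is acyclic for every fiber $A$ of $\cA$, then $\Phi(M)$ is torsion-free over $\OO_{\PP^1}$ and $\Phi(F)$ is a relative minimal resolution of it.
\item[(b)] If $M=k[Z]$ for a symmetric cone $Z$, then the hypothesis of \textup{(a)} holds if and only if $Z$ is adapted to $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each degree, $\Phi(F)$ is a bounded complex of vector bundles on $\PP^1$. If all its fibers are acyclic, then it is acyclic with locally free cokernel. The differentials vanish modulo the ideal $\RR_+$ of elements of positive degree, because $F$ is minimal. This proves (a).

In (b), both $\Phi(M)$ and $\OO_{Z_\varphi}$ are quotients of $\RR$. They agree away from the branch points and the second is torsion-free, so $\OO_{Z_\varphi}$ is the quotient of $\Phi(M)$ by its torsion. Hence the hypothesis of (a) implies that $Z$ is adapted.

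Conversely, let $Z$ be adapted, with relative minimal resolution $\FF$. Over an affine open subset of $\PP^1$, the map $\Phi(M)\to\OO_{Z_\varphi}$ lifts to a map $\Phi(F)\to\FF$, uniquely up to homotopy. Both differentials vanish modulo $\RR_+$, so these lifts induce globally defined maps
\[ \EE\big(\Tor_i^R(M,k)_m\big)\to\NN_{i,m}. \]
They are isomorphisms away from the branch points, where both complexes are resolutions. As source and target have the same degree, they are isomorphisms everywhere. By Nakayama's lemma $\Phi(F)$ is locally isomorphic to $\FF$, so its fibers are acyclic.
\end{proof}

\section{All scrollar invariants come from syzygies}\label{sec:main}

\subsection{} We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the minimal free resolution of $M_\kappa$. By Proposition~\ref{prop:res} it lies in $\DD_r$ and has length at most $d-r-1$. For any fiber $A$ of $\cA$, Lemma~\ref{lem:support} shows that the homology of $\Phi_A(F)$ is supported in codimension at least $d-r-1$. So $\Phi_A(F)$ is acyclic, by the acyclicity lemma. By Lemma~\ref{lem:criterion}(a), the module $\Phi(M_\kappa)$ is torsion-free over $\OO_{\PP^1}$ and has the relative minimal resolution $\Phi(F)$, whose terms are as stated.

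It remains to identify $\Phi(M_\kappa)$ with $\MM_\kappa$. Let $D_s\subseteq V^{\otimes s}$ be the space of hollow forms in $s\le r$ variables, and consider the map
\begin{equation}\label{eq:hollow}
(\cA/\OO_{\PP^1})^{\otimes s}\to\Hom_{S_d}(D_s,\GG),\qquad a_1\otimes\cdots\otimes a_s\mapsto\big(T\mapsto T(\vec a_1,\ldots,\vec a_s)\big).
\end{equation}
The representation $D_s$ is a direct summand of the permutation representation $D'_s$ spanned by the $v_{j_1}\otimes\cdots\otimes v_{j_s}$ with distinct indices. The analogous map from $\cA^{\otimes s}$ to $\Hom_{S_d}(D'_s,\GG)=\GG^{S_{d-s}}$ is surjective by~\eqref{eq:partial}. So~\eqref{eq:hollow} is surjective, and its dual realizes $\EE(D_s)$ as a subbundle of $\EE^{\otimes s}$. Away from the branch points this subbundle is the sheaf of hollow forms. Both subsheaves are saturated, so they are equal.

Consequently $\MM_\kappa$ is a quotient of $\EE(B_\kappa)\otimes\RR=\Phi(B_\kappa\otimes R)$, and so is $\Phi(M_\kappa)$. By~\ref{ssec:functor} the two quotients agree away from the branch points. Both are torsion-free, in the case of $\MM_\kappa$ because $\OO_{Y_r}$ is. Hence they coincide.
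\end{proof}

\subsection{} The corollaries amount to listing border strips.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We have $d-r=\lambda_1+i$, while $\kappa$ has at most $i$ rows and at most $\lambda_1-1$ columns. So Theorem~\ref{thm:main} applies. The skew diagram $\lambda/\kappa$ is the rim of $\lambda$, which is a border strip of height $i$. Let $\mu\vdash d$ be such that $\mu/\kappa$ is also a border strip of height $i$. This strip occupies $i+1$ rows and $\lambda_1$ columns. It therefore meets a row and a column that are empty in $\kappa$, so it has boxes in the first column and in the first row. Thus it is the whole rim of $\mu$. It follows that $\mu$ has $i+1$ rows and $\lambda_1$ columns, and that $\mu_{a+1}=\kappa_a+1$ for $1\le a\le i$. So $\mu=\lambda$, and the $i$th syzygy bundle is $\EE_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:secant}]
Take $\kappa=(r)$. By Theorem~\ref{thm:main} the module $\MM_{(r)}$ is generated in degree $0$, i.e., by the function $1$. So it is the image of $\RR$ in $\OO_{Y_r}$, which is $\OO_{\Sigma_r}$. A border strip of height $i\geq1$ occupies either the rows $1,\ldots,i+1$ or the rows $2,\ldots,i+2$, and these are the two cases in the statement.
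\end{proof}

\noindent In the same way $M_{(r)}=k[Z_r]$. So $Z_r$ is adapted to every cover when $0\le2r<d$.

\section{Symmetric cones}\label{sec:cones}

\subsection{Simple branching.} In this section $Z$ is a symmetric cone and $F$ is the minimal free resolution of $k[Z]$.

\begin{lemma}\label{lem:simple}
If $A=k[x]/(x^2)\times k^{d-2}$, then $\Phi_A(F)$ is acyclic.
\end{lemma}

\begin{proof}
The splitting algebra $G$ is a product of $d!/2$ copies of $k[\delta]/(\delta^2)$, permuted transitively by $S_d$. One of them has stabilizer generated by $\tau=(1\,2)$, with $\tau\delta=-\delta$, and on this factor the element $a=(a_0+a_1x,a_3,\ldots,a_d)$ satisfies
\[ \vec a=(a_0+a_1\delta,\ a_0-a_1\delta,\ a_3,\ldots,a_d). \]
Write $R=R'[y]$ with $R'=\Sym(V^\tau)$ and $y=v_1-v_2$. The coordinate ring of $A/k$ is then $R'[q]$ with $q=2a_1$, and $y$ acts as $q\delta$. The dual of $k[\delta]/(\delta^2)$ is free on a generator that is negated by $\tau$. So $\Phi_A(F)$ is the $\tau$-anti-invariant part of $F\otimes_RR'[q,\delta]/(\delta^2)$. As an $R$-module with $\tau$-action,
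\[ R'[q,\delta]/(\delta^2)=\delta\cdot R/(y)\ \oplus\ \bigoplus_{n\ge0}q^n\cdot R/(y^2). \]
Each summand has a free resolution of length one, in which the relation $\delta y$ or $q^ny^2$ is $\tau$-invariant. The higher homology of $\Phi_A(F)$ is therefore a sum of kernels of $y$ and of $y^2$ on the anti-invariant part of $k[Z]$. An anti-invariant $g\in k[Z]$ lifts to an anti-invariant polynomial, so $g=yg'$ for some $g'$. If $y^2g=0$, then $g^3=0$, and $g=0$ because $Z$ is reduced.
\end{proof}

\subsection{An obstruction.} For $v\in Z$ let $\pd_vZ$ be the projective dimension of $\OO_{Z,v}$ over $\OO_{\hh,v}$.

\begin{lemma}\label{lem:obstruction}
Let $A=k[x]/(f)$ be such that $\Phi_A(F)$ is acyclic, and let $z\in A/k$ have an $\Aut(A)$-orbit of codimension $c$. Let $v\in Z$. Suppose that $(A,z)$ is the fiber at $t=0$ of a flat family $(A_t,z_t)$ of rank $d$ over $k[t]$, such that for general $t$ some isomorphism $A_t\cong k^d$ takes $z_t$ to $\gamma_tv$ with $\gamma_t\in k^\times$. Then $\pd_vZ\le c$.
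\end{lemma}

\begin{proof}
At a generic point of the orbit, the local ring of $A/k$ is regular of dimension $c$. So the fiber of the free resolution $\Phi_A(F)$ at that point has no homology in positions above $c$. This condition is open and invariant under $\Aut(A)$, so it holds at $z$. The family is monogenic near $t=0$, so by semicontinuity the condition holds for the fiber of $\Phi_{A_t}(F)$ at $z_t$, for general $t$. That complex is the fiber of $F$ at $\gamma_tv$. As $Z$ is a cone, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
We use Lemma~\ref{lem:criterion}(b) throughout.

(a) If $\varphi$ is simply branched, then every $Z$ is adapted by Lemma~\ref{lem:simple}. Conversely, let $v=(1,2,\ldots,d)$, and suppose that the union $Z$ of the lines through the permutations of $v$ is adapted to $\varphi$. Note that $\pd_vZ=d-2$. Consider a fiber $A$ of $\cA$ with $n$ points, and divide $\{1,\ldots,d\}$ into sets $I_1,\ldots,I_n$ whose sizes are the ramification indices. Put
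\[ A_t=\prod_{i=1}^nk[t,x]\Big/\Big(\prod_{j\in I_i}(x-jt)\Big),\qquad z_t=(x,\ldots,x). \]
The orbit of $z_0$ is dense in the nilradical of $A$, which has codimension $n-1$ in $A/k$. Lemma~\ref{lem:obstruction} gives $n\ge d-1$. So $\varphi$ is simply branched.

(b) The case $2r<d$ was settled in Section~\ref{sec:main}, and $Z_{d-1}=\hh$ is trivially adapted. The cone $Z_{d-2}$ is cut out by $\prod_{i<j}(v_i-v_j)$. In that case $\Phi_A(F)$ is multiplication by a single polynomial, for any $A=k[x]/(f)$. This polynomial does not vanish at $x$, because $\prod_{i<j}(x_i-x_j)\neq0$ in $G$ by Lemma~\ref{lem:solomon} applied to $x\wedge\cdots\wedge x^{d-1}$. So $Z_{d-2}$ is adapted to every cover.

Conversely, suppose that $Z$ is adapted to a cover with a fiber $A=k[x]/(x^d)$, such as the $d$th power map on $\PP^1$. Let $v\in Z$ and let $a$ be the largest number of equal coordinates of $v$. Represent $v$ by a vector with non-zero entries. These entries have pairwise distinct $a$th roots $\xi_1,\ldots,\xi_d$. Put
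\[ A_t=k[t,x]\Big/\Big(\prod_{j=1}^d(x-\xi_jt)\Big),\qquad z_t=x^a. \]
Since units of $A$ have $a$th roots, the orbit of $x^a$ is dense in $x^aA$, which has codimension $a-1$ in $A/k$. Hence
\begin{equation}\label{eq:pd}
\pd_vZ\le a-1.
\end{equation}
Take $v$ general in a component $Z'$ of $Z$. Then $Z'\subseteq Z_J$ for some $J$ of size $d-a$, while $\codim Z'\le\pd_vZ\le a-1=\codim Z_J$. So $Z'=Z_J$. By symmetry, and because the $Z_r$ are nested, $Z=Z_r$ for some $r$.

Finally, suppose that $e=d-r$ satisfies $3\le e\le d/2$. Let $v$ have two values that each occur $e$ times, and no other repetitions. Near $v$, the cone $Z_r$ is the union of two linear spaces of codimension $e-1$, defined in disjoint sets of variables. Its ideal is the tensor product of their ideals, so $\pd_vZ_r=2e-3>e-1$. This contradicts~\eqref{eq:pd}.
\end{proof}

\section{Examples and concluding remarks}

\subsection{The exotic invariants.} \label{ssec:exotic} Let $d=6$ and let $g$ be the genus of $C$. The ``exotic invariants'' $a_1,\ldots,a_5$ of~\cite[\S6.5]{CVZ} are the scrollar invariants of $(2^3)$. By the duality proved in~\cite{CVZ,Ver}, those of $(3^2)$ are the $g+5-a_j$. Here $\Sigma_2$ is the cone over the surface in $\PP(\EE)$ swept out by the $15$ chords of each fiber, and Corollary~\ref{cor:secant} resolves $\OO_{\Sigma_2}$ by
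\[ 0\to\EE_{(2,1^4)}\otimes\RR(-6)\to\EE_{(2^2,1^2)}\otimes\RR(-5)\to\EE_{(3^2)}\otimes\RR(-3)\to\RR. \]
Thus the ideal of this surface is minimally generated by five relative cubics, which are sections of the line bundles
\[ \OO_{\PP(\EE)}(3)\otimes\pi^*\OO_{\PP^1}(a_j-g-5),\qquad j=1,\ldots,5, \]
with $\pi:\PP(\EE)\to\PP^1$ the bundle map. This describes the exotic invariants directly in terms of $\varphi$, as asked in~\cite{CVZ}. They also occur without dualizing, since $\MM_{(1^2)}$ is resolved by
\[ 0\to\EE_{(1^6)}\otimes\RR(-7)\to\EE_{(2^3)}\otimes\RR(-4)\to\EE_{(4,2)}\otimes\RR(-2)\to\EE\otimes\RR(-1). \]
We do not settle the companion question from~\cite{CVZ}, whether the $a_j$ are determined by the splitting types of $\EE$ and of the syzygy bundles of $C$.

\subsection{Specht ideals.} For simply branched covers, Theorem~\ref{thm:cones}(a) gives a second interpretation of every $\EE_\lambda$ with $\lambda\ne(d)$. To a filling of the diagram of $\lambda$ with $1,\ldots,d$, attach the product of the $v_i-v_j$ over all pairs $i<j$ in a common column. These ``Specht polynomials'' span a copy of $V_\lambda$, and the ideal they generate is radical by a theorem of Haiman--Woo and Murai--Ohsugi--Yanagawa; see~\cite{MOY}. So it defines a symmetric cone $Z$, and $\EE_\lambda$ is the first syzygy bundle of $Z_\varphi$, i.e., the bundle of its minimal equations. For $\lambda=(d-2,2)$ one recovers the quadrics through $C$.

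\subsection{On the hypotheses.} The bound on the number of rows of $\kappa$ was used only for Lemma~\ref{lem:kostant} in positive characteristic, so it can be omitted if $\charac k=0$. Some condition on the characteristic is needed: for $\charac k=2$ and $d\geq6$ the ring $k[Z_2]$ is not Cohen--Macaulay~\cite{Yan}, so already the unramified fibers have no resolution of the length given in Corollary~\ref{cor:secant}. The base $\PP^1$ plays no special role in Theorem~\ref{thm:main}. Its proof applies to any finite flat, generically \'etale cover of an integral $k$-variety whose fibers are of the form $\Spec k[x]/(f)$.

\end{document}
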